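\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Bounded orbits and soliton collisions in the noisy Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all solutions of the weak noise field equations for the one dimensional noisy Burgers or Kardar-Parisi-Zhang equation that stay bounded in space and time. No decay, periodicity, or sign condition is imposed. Apart from a family of uniform states, the solutions are in one-to-one correspondence with bounded Jacobi matrices, and the height profile is given by a closed formula. This solves the soliton scattering problem for vanishing boundary slopes. An incoming state of any number of solitons, with arbitrary amplitudes, belongs to a bounded solution if and only if the solitons approach one another and their positions obey one sum rule. The solution is then unique and no solitons or diffusive modes are produced. Each soliton emerges with the same amplitude and velocity, the opposite handedness, and an explicit phase shift. Pair solitons obey a corresponding condition on their step heights. Finally, we evaluate the action and show that every collision of separated solitons raises the rate at which it accumulates.
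\end{abstract}
\maketitle

\section{Introduction}

Rare fluctuations of a driven system follow definite patterns in space and time, and for weak noise these patterns solve deterministic equations. Interface growth is one of the few extended nonequilibrium problems where such equations can be analyzed in depth.

In one dimension the slope $u=\nabla h$ of a Kardar-Parisi-Zhang (KPZ) interface obeys the noisy Burgers equation \cite{FNS,KPZ}
\begin{equation}
\frac{\partial u}{\partial t}=\nu\nabla^2u+\lambda u\nabla u+\nabla\eta ,
\end{equation}
where $\eta$ is white noise of strength $\Delta$. For $\Delta\to0$ the canonical phase space approach \cite{F99} assigns to a history the weight $\exp(-S/\Delta)$. The stationary points of the action $S$ are the orbits of
\begin{align}
\frac{\partial u}{\partial t}&=\nu\nabla^2u-\nabla^2p+\lambda u\nabla u ,\label{fe1}\\
\frac{\partial p}{\partial t}&=-\nu\nabla^2p+\lambda u\nabla p ,\label{fe2}
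\end{align}
and along an orbit $S=\frac12\int dx\,dt\,(\nabla p)^2$. These equations have right hand and left hand kink solitons, across which the slope rises and falls, respectively.

Fogedby and Brandenburg \cite{FB} studied soliton collisions numerically. They verified two mirror symmetric processes: two solitons meeting a static one, with no visible phase shift, and two identical soliton pairs meeting head on, with a shift equal to the pair size. They could not obtain asymmetric collisions. They suggested that these decay into further solitons and diffusive modes, and that the equations are not integrable.

The equations are now known to be integrable. Janas, Kamenev, and Meerson \cite{JKM} mapped them to the imaginary time nonlinear Schr\"odinger system and found two families of multi-soliton solutions, which include three soliton collisions. Krajenbrink and Le Doussal \cite{KLD} solved boundary value problems on a finite time interval by inverse scattering, and Tsai \cite{Tsai} proved their formulas for minimizers of the action. The equations are also equivalent to the Kaup-Broer water wave system \cite{Kaup,KS}, which has large families of soliton, resonant, and finite gap solutions \cite{MY,SKMH,NZ}. The Toda lattice is known to generate solutions \cite{Newell,Svinin}, and the asymptotics of the finite lattice solutions was worked out by Biondini and Kodama \cite{BK}.

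These works construct solutions or treat finite times. They do not say whether the known families exhaust the solutions that exist for all time, and so they do not decide what becomes of a given incoming state. The difficulty is the negative diffusion in (\ref{fe2}). The initial value problem is ill posed \cite{ABM}, and there is no flow from which a scattering theory could start.

In the present paper we prove that every bounded solution, apart from some uniform states, comes from a bounded Jacobi matrix through the Toda lattice (Theorem 1). We then show that an incoming state of finitely many solitons forces the matrix to be finite. This gives necessary and sufficient conditions for a collision, uniqueness, and the outgoing state (Theorem 2). We also find the condition under which unequal pair solitons can collide (Theorem 3). The explicit solutions that appear are known. The new results are their completeness and the uniqueness and selection rules that follow.

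Section II introduces the soliton modes and the Toda chain. Section III contains the classification, and Section IV applies it to collisions. Section V deals with growth, nucleation, and the action. We conclude in Section VI.

\section{Soliton modes and the Toda chain}

The substitutions $\nu t\to t$, $\lambda u/2\nu\to u$, and $\lambda p/2\nu^2\to p$ set $\nu=1$ and $\lambda=2$. We use these units except where $\nu$ is displayed. In terms of
\begin{equation}
\rho=-\tfrac12p_x,\qquad w=\rho+u_x ,
\end{equation}
the field equations read
\begin{equation}
u_t=u_{xx}+(u^2+2\rho)_x,\qquad \rho_t=-\rho_{xx}+2(u\rho)_x .\label{sys}
\end{equation}
They determine $p$ and $h$ up to constants, and they imply
\begin{equation}
w_t=w_{xx}+2(uw)_x,\qquad h_t=u_x+u^2+2\rho .\label{weq}
\end{equation}
The transient submanifold $p=0$ of Ref.~\cite{FB} corresponds to $\rho=0$, and the stationary submanifold $p=2\nu u$ to $w=0$. The system is invariant under the mirror map and the time reversal
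\begin{equation}
(u,\rho,w)(x,t)\to(-u,\rho,w)(-x,t),\qquad
(u,\rho,w)(x,t)\to(u,w,\rho)(-x,-t).\label{sym}
\end{equation}

A soliton with slope $s$ on its left and $s'=s+\kappa$ on its right is
\begin{equation}
u=\frac{s+s'}2+\frac\kappa2\tanh\frac{|\kappa|(x-vt)}2,\qquad v=-(s+s').
\end{equation}
The right hand soliton has $\kappa>0$ and $\rho=0$. The left hand soliton has $\kappa<0$ and $w=0$.

We call a smooth real solution of (\ref{sys}) on the whole $xt$ plane a \emph{bounded orbit} if $u$ and $\rho$ are bounded. All their derivatives are then bounded too. Indeed, each equation is a forward or backward heat equation whose source is the $x$ derivative of a polynomial in $u$ and $\rho$. The interior parabolic estimates give uniform H\"older continuity and then, by iteration, bounds of every order.

Bounded orbits also govern the low viscosity limit on a finite time interval. Take solutions of (\ref{fe1}) and (\ref{fe2}) with $u$ and $\nabla p$ bounded uniformly as $\nu\to0$, and magnify $x$, $t$, and $p$ by $1/\nu$ around an interior point. By the same estimates a subsequence converges locally to a bounded orbit, whatever the boundary data are.

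The link with the Toda lattice is the following known transformation \cite{Newell,Svinin}. The function $Z=e^h$ satisfies
\begin{equation}
Z_t=Z_{xx}+2\rho Z,\qquad (Zw)_t=(Zw)_{xx}+2w\,(Zw).\label{Z}
\end{equation}
If $w>0$, then by (\ref{weq}) and (\ref{Z}) the pair $(u+w_x/w,\,w)$ is again a solution of (\ref{sys}). Conjugating this map with time reversal gives a step in the opposite direction. Starting from $u_0=u$, $\rho_0=\rho$, $\rho_1=w$, and for as long as positivity permits, one obtains a chain of solutions $(u_n,\rho_n)$ with
\begin{align}
\partial_xu_n&=\rho_{n+1}-\rho_n, & \partial_x\rho_n&=\rho_n(u_n-u_{n-1}),\label{X}\\
\partial_tu_n&=\partial_x(u_n^2+\rho_n+\rho_{n+1}), & \partial_t\rho_n&=\partial_x[\rho_n(u_n+u_{n-1})].\label{T}
\end{align}
Given (\ref{X}), Eqs.~(\ref{T}) say precisely that each $(u_n,\rho_n)$ solves (\ref{sys}).

By a \emph{Jacobi matrix} we mean a real symmetric tridiagonal matrix $J$, indexed by a finite or infinite interval $I$ of integers containing $0$, with entries
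\begin{equation}
J_{nn}=u_n,\qquad J_{n-1,n}=\sqrt{\rho_n}>0 .
\end{equation}
We put $\rho_n=0$ on a bond that leaves $I$. Let $B_r$ be the antisymmetric matrix that agrees with $J^r/2$ above the diagonal. When (\ref{X}) is used to remove the $x$ derivatives from (\ref{T}), the chain becomes
\begin{equation}
\partial_xJ=[B_1,J],\qquad \partial_tJ=[B_2,J].\label{lax}
\end{equation}
These are the first two Toda flows. For bounded initial data they have unique global bounded solutions, they commute, they preserve the positivity of the $\rho_n$, and they act by orthogonal conjugation \cite{Teschl}. Every bounded Jacobi matrix $J=J(0,0)$ therefore yields a bounded orbit $(u_0,\rho_0)$.

\section{Classification of bounded orbits}

The main result is the converse.

\medskip\noindent\textbf{Theorem 1.} \emph{A bounded orbit either has constant $u$ and constant $\rho<0$, or it is generated through (\ref{lax}) by a unique bounded Jacobi matrix $J$. In the second case $\|J\|\le\sup_x|u|+2\sup_x\sqrt\rho$ at every time, and}
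\begin{equation}
h(x,t)-h(0,0)=\ln\min\left\{\langle\psi,e^{xJ+tJ^2}\psi\rangle:\ \psi\in\ell^2(I),\ \psi_0=1,\ \psi_n=0\text{ for }n>0\right\}.\label{hform}
\end{equation}

For $\rho=0$ the interval $I$ starts at $0$, and (\ref{hform}) reduces to Widder's representation $e^h=\int e^{kx+k^2t}d\mu(k)$ of a positive solution of the heat equation \cite{Widder}. In general we must show that the chain cannot fail through a change of sign and that its entries are uniformly bounded.

\subsection{The sign of the noise}

\noindent\textbf{Lemma 1.} \emph{On a bounded orbit either $\rho\ge0$ everywhere, or $u$ and $\rho<0$ are constant.}

\medskip
Let $f(s)=\max(-s,0)^3$. This function is $C^2$, convex, and nonincreasing, and $sf'=3f$. Define
\[
F=f(\rho)-f(w),\qquad \Phi=\partial_x[f(\rho)+f(w)]-2uF .
\]
Equations (\ref{sys}) and (\ref{weq}), together with $u_x=w-\rho$, give
\begin{equation}
F_t+\Phi_x=D,\qquad D=f''(\rho)\rho_x^2+f''(w)w_x^2+4(w-\rho)F .\label{diss}
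\end{equation}
All three terms of $D$ are nonnegative. On bounded sets $f$ is Lipschitz and $f'^2\le Cf''$. Since $u$, $\rho$, and $w$ are bounded, it follows that $F^2+\Phi^2\le CD$.

We now use the logarithmic cutoff familiar from planar Liouville theorems \cite{BCN}. With $r^2=x^2+t^2$, let $\chi=1$ for $r\le L$, $\chi=\ln(L^2/r)/\ln L$ for $L\le r\le L^2$, and $\chi=0$ beyond. Multiplying (\ref{diss}) by $\chi^2$, integrating by parts, and using the Cauchy-Schwarz inequality, we find
\[
\int\chi^2D\,dx\,dt\le4C\int(\chi_x^2+\chi_t^2)\,dx\,dt=\frac{8\pi C}{\ln L}.
\]
Hence $D=0$. In the open set where $\rho<0$ this means $\rho_x=0$ and $w=\rho$. Thus $u_x=0$ there, and $u_t=\rho_t=0$ by (\ref{sys}). On each component of this set $\rho$ is a negative constant, so the component is also closed and must be the whole plane. This proves Lemma 1.

\subsection{Propagation of positivity}

The next statement is an inequality of Li-Yau type \cite{LY}. It will be applied to members of the chain that are not yet known to be bounded, so we prove it without any growth condition.

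\medskip\noindent\textbf{Lemma 2.} \emph{If a smooth solution of (\ref{sys}) on the whole plane has $\rho\ge0$, then $w\ge0$.}

\medskip
Put $y=Z\max(-w,0)$. By (\ref{Z}) and Kato's inequality,
\begin{equation}
y_t\le y_{xx}-2y^2/Z\label{kato}
\end{equation}
in the sense of distributions. Fix $t_1$, and for $t\le t_1$ let $G(x,t)$ be the heat kernel from $(x,t)$ to $(0,t_1+1)$, so that $G_t=-G_{xx}$. Since $\rho\ge0$, the function $Z$ is a positive supersolution of the heat equation. Comparison with solutions having compactly supported data gives
\begin{equation}
\int ZG\,dx\le Z_*:=Z(0,t_1+1)\qquad(t\le t_1).\label{super}
\end{equation}

Let $\chi=\phi(x/L)^4$ with $L\ge1$, where $0\le\phi\le1$ is smooth, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. The function $g=\chi''+2\chi'G_x/G$ is supported in $L\le|x|\le2L$. There $|G_x/G|\le L$, so $g^2\le C\chi$ with $C$ independent of $L$ and $t$. For $Y(t)=\int y\chi G\,dx$ we obtain from (\ref{kato})
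\[
\dot Y\le\int ygG\,dx-2\int\frac{\chi y^2}{Z}G\,dx
\le-\int\frac{\chi y^2}{Z}G\,dx+e_L(t)\le-\frac{Y^2}{Z_*}+e_L(t),
\]
where $e_L=C\int_{|x|>L}ZG\,dx$. The second step uses $yg\le\chi y^2/Z+Zg^2/4\chi$. The third uses the Cauchy-Schwarz inequality and (\ref{super}).

For any $t_0<t_1$ the function $Z_*/(t-t_0)+\int_{t_0}^te_L$ is a supersolution of this differential inequality, so
\[
Y(t_1)\le\frac{Z_*}{t_1-t_0}+\int_{t_0}^{t_1}e_L\,dt .
\]
The last term vanishes as $L\to\infty$, by (\ref{super}) and dominated convergence. Letting then $t_0\to-\infty$ gives $y(\cdot,t_1)=0$. This proves Lemma 2.

\subsection{A bound on the chain}

Here time is fixed and primes denote $x$ derivatives.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $a\le0\le b$. Suppose that $u_a,\dots,u_b$ and $\rho_a,\dots,\rho_{b+1}$ are smooth on the real line and satisfy those of Eqs.~(\ref{X}) that involve only these functions. Suppose that $\rho_n>0$ for $a<n\le b$ and that $\rho_a,\rho_{b+1}\ge0$. Then for every $x$ the Jacobi matrix on the sites $a,\dots,b$ has norm at most $\Lambda=\sup|u_0|+2\sup\sqrt{\rho_0}$.}

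\medskip
We may assume $\Lambda<\infty$. Take $k>\Lambda$. We construct the Kac-van Moerbeke factorization \cite{KvM} of $k-J$, namely functions with
\begin{equation}
\alpha_n+\beta_n=k-u_n,\qquad \alpha_n'=\rho_n-\alpha_n\beta_n,\qquad \beta_n'=\alpha_n\beta_n-\rho_{n+1},\label{ab}
\end{equation}
and $\beta_{n-1}\alpha_n=\rho_n$. By (\ref{X}), either differential equation in (\ref{ab}) implies the other.

At $n=0$ we have the Riccati equation $\alpha_0'=\rho_0-\alpha_0(k-u_0-\alpha_0)$. The interval $[0,\sup\sqrt{\rho_0}]$ is invariant for increasing $x$. Sending the initial point to $-\infty$, we obtain a solution on the whole line with values in this interval. Thus $\alpha_0\ge0$ and $\beta_0>0$. If $a<0$ then $\alpha_0>0$, because a zero would be a minimum with $\alpha_0'=\rho_0>0$.

Suppose that $\beta_{n-1}>0$ for some $1\le n\le b$. Define $\alpha_n=\rho_n/\beta_{n-1}>0$ and $\beta_n=k-u_n-\alpha_n$. Both are smooth on the whole line, and
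\[
\alpha_n'/\alpha_n=u_n-u_{n-1}-\alpha_{n-1}+\alpha_n=\beta_{n-1}-\beta_n ,
\]
which is (\ref{ab}) at site $n$. If $y=-\beta_n$ were positive at some point, then to the right of it $\alpha_n'\ge\alpha_ny$ and $y'\ge\alpha_ny$. This gives $(\alpha_ny)'\ge2(\alpha_ny)^{3/2}$, and $\alpha_ny$ would diverge at a finite $x$. Hence $\beta_n\ge0$. If $n<b$ then $\beta_n>0$, because a zero would be a minimum with $\beta_n'=-\rho_{n+1}<0$. The induction therefore reaches $b$.

Toward the left we put $\beta_{n-1}=\rho_n/\alpha_n$ and $\alpha_{n-1}=k-u_{n-1}-\beta_{n-1}$. The same argument applies with $\alpha$ and $\beta$ exchanged and $x$ decreasing. All $\alpha_n$ and $\beta_n$ are thus nonnegative, and
\[
\langle\psi,(k-J)\psi\rangle=\alpha_a\psi_a^2+\beta_b\psi_b^2+\sum_{n=a+1}^b\left(\sqrt{\beta_{n-1}}\,\psi_{n-1}-\sqrt{\alpha_n}\,\psi_n\right)^2\ge0 .
\]
So $J\le\Lambda$. The mirror map $u_n(x)\to-u_n(-x)$, $\rho_n(x)\to\rho_n(-x)$ preserves (\ref{X}) and reverses the sign of the spectrum. This gives $J\ge-\Lambda$ and proves Lemma 3.

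\subsection{Construction of the Jacobi matrix}

We can now prove Theorem 1. By Lemma 1 we may assume $\rho_0\ge0$. Let $\Lambda$ be as in Lemma 3, with the suprema taken over all $x$ and $t$.

Suppose that solutions $(u_l,\rho_l)$ have been constructed for $0\le l\le n$, with $\rho_1,\dots,\rho_n>0$. Lemma 2 gives $\rho_{n+1}=\rho_n+\partial_xu_n\ge0$. Lemma 3 then gives $|u_n|\le\Lambda$ and $\rho_n\le\Lambda^2$, so the integrals of $\rho_{n+1}$ over unit intervals are uniformly bounded. The quantity
\[
m(t)=\int\rho_{n+1}\operatorname{sech}x\,dx
\]
is therefore finite. Integrating the first of Eqs.~(\ref{weq}) against $\operatorname{sech}x$ shows that $|\dot m|\le(1+2\Lambda)m$.

There are two possibilities. If $m$ vanishes at one time, then $\rho_{n+1}=0$ on the whole plane and the chain ends at $n$. Otherwise $m>0$ at all times, and the strong maximum principle gives $\rho_{n+1}>0$ everywhere. We then put $u_{n+1}=u_n+\partial_x\ln\rho_{n+1}$ and continue.

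Since $w$ is bounded and nonnegative, the same construction applies to the time reversed orbit and yields the sites $n<0$. Lemma 3, applied to every finite block, shows that the resulting matrix $J(x,t)$ obeys the stated norm bound. It is a bounded solution of (\ref{lax}), so it is the Toda evolution of $J=J(0,0)$. It is unique because (\ref{X}) recovers every entry from $u$ and $\rho$.

Formula (\ref{hform}) follows from the factorization method of Refs.~\cite{Symes,DLT}. Along the segment $(\sigma x,\sigma t)$, $0\le\sigma\le1$, write $J_\sigma=VJV^T$, where $\partial_\sigma V=(xB_1+tB_2)V$ and $V(0)=1$. The matrix $R=V\exp[\sigma(xJ+tJ^2)/2]$ satisfies
\[
\partial_\sigma R=\left[xB_1+tB_2+\tfrac12(xJ_\sigma+tJ_\sigma^2)\right]R .
\]
The bracket is upper triangular, and hence so are $R$ and $R^{-1}$. Moreover,
\[
\partial_\sigma\ln R_{00}^2=xu+t(u^2+\rho+w)=\partial_\sigma h .
\]
At $\sigma=1$ we have $R^TR=e^{xJ+tJ^2}$. For the vectors admitted in (\ref{hform}), $\|R\psi\|^2\ge(R\psi)_0^2=R_{00}^2$. Equality holds for $\psi=R_{00}R^{-1}\delta_0$, where $\delta_0$ is the unit vector at site $0$. This completes the proof of Theorem 1.

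\medskip
The theorem also identifies the initial data for which the ill posed equations have a bounded solution for all time. Leave aside the uniform states with $\rho<0$. Bounded smooth data $(u,\rho)$ lie on a bounded orbit if and only if the recursion (\ref{X}), run in both directions, produces strictly positive functions $\rho_n$, either forever or until one vanishes identically. Necessity has just been shown. For sufficiency, Lemma 3 bounds the matrix and (\ref{lax}) evolves it.

\section{Soliton and pair soliton collisions}

\subsection{Incoming states}

Consider $N\ge2$ solitons separating plateaus with slopes $s_0,s_1,\dots,s_N$, where $s_0=s_N=0$. Put $\kappa_j=s_j-s_{j-1}\ne0$ and $v_j=-(s_{j-1}+s_j)$. For centers $x_j$ the trial fields are
\begin{equation}
\bar u=\sum_j\frac{\kappa_j}2\tanh\frac{|\kappa_j|(x-x_j)}2,\qquad
\bar p=\sum_{\kappa_j<0}\kappa_j\tanh\frac{|\kappa_j|(x-x_j)}2 .\label{trial}
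\end{equation}
Let $x_j(t)$ be any functions with $x_{j+1}-x_j\to\infty$ as $t\to-\infty$. We say that an orbit has the \emph{incoming state} (\ref{trial}) if $u$ vanishes for $|x|\to\infty$ and if, for a suitable additive constant in $p$, both $u-\bar u$ and $p-\bar p$ tend to zero uniformly in $x$ as $t\to-\infty$. No rate of convergence is assumed, and nothing is assumed about the future except boundedness.

\medskip\noindent\textbf{Theorem 2.} \emph{(a) A bounded orbit with the incoming state (\ref{trial}) exists if and only if $v_1>v_2>\dots>v_N$ and $x_j(t)=v_jt+X_j+o(1)$, with constants $X_j$ satisfying}
\begin{equation}
-\sum_{j=1}^N\kappa_jX_j=2\sum_{j=1}^{N-1}(-1)^j\ln|s_j| .\label{rule}
\end{equation}
\emph{In that case the orbit is unique, $N$ is odd, and both sides of (\ref{rule}) equal the area $M=\int u\,dx$.}

\emph{(b) As $t\to+\infty$ the orbit converges uniformly to a configuration of the form (\ref{trial}) with the plateaus in the opposite order $s_N,\dots,s_0$. The soliton between $s_{j-1}$ and $s_j$ has changed its handedness and is located at $v_jt+X_j+\delta_j$, where}
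\begin{equation}
\delta_j=\frac2{\kappa_j}\sum_k\pm\ln\left|\frac{s_j-k}{s_{j-1}-k}\right| .\label{shift}
\end{equation}
\emph{Here $k$ runs over the distinct plateau slopes other than $s_{j-1}$ and $s_j$. The sign is plus if $k$ lies between these two and minus otherwise.}

\subsection{Finiteness of the chain}

An orbit with an incoming state has bounded $p$ at early times, which excludes the uniform states with $\rho<0$. It is therefore generated by a matrix $J$. The essential step is to exclude infinite matrices, whose extra spectrum could appear later as new solitons or extended modes.

\medskip\noindent\textbf{Lemma 4.} \emph{If a bounded orbit has an incoming state, then $J$ is finite.}

\medskip
Fix an early time. Since $p$ is bounded and $\rho_0\ge0$, the function $\rho_0$ is integrable. Each $u_n$ is bounded and each $\rho_n$ is nonnegative, so by (\ref{X}) all $\rho_n$ are integrable and all $u_n$ have limits $u_n^\pm$ at $x=\pm\infty$. The $\rho_n$ have bounded derivatives and thus tend to zero. Their logarithmic derivatives tend to $u_n^\pm-u_{n-1}^\pm$, so integrability requires $u_n^+\le u_{n-1}^+$ and $u_n^-\ge u_{n-1}^-$. As $u_0^\pm=0$, we obtain
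\begin{equation}
u_n^+\le0\quad(n\ge0),\qquad u_n^-\le0\quad(n\le0).\label{order}
\end{equation}

Let $f$ be a nondecreasing $C^1$ function with values in $[0,1]$ that vanishes on $(-\infty,0]$. From (\ref{lax}),
\begin{equation}
\partial_xf(J)_{nn}=q_{n+1}-q_n,\qquad q_n=\sqrt{\rho_n}\,f(J)_{n-1,n},\label{current}
\end{equation}
with $q_n=0$ on a bond that leaves $I$. We claim that
\begin{equation}
0\le q_n\le\|f'\|_\infty\,\rho_n .\label{qbound}
\end{equation}
To see this, let $P$ project on the sites below $n$ and put $C=[P,J]$. Then $\operatorname{tr}C^TC=2\rho_n$ and $\operatorname{tr}C^T[P,f(J)]=2q_n$. Left and right multiplication by $J$ are commuting self-adjoint operators on Hilbert-Schmidt matrices. Let $\omega$ be their joint spectral measure in the vector $C$, a positive measure of mass $2\rho_n$. The identity $[P,J^r]=\sum_lJ^lCJ^{r-1-l}$ gives
\[
2q_n=\int\frac{f(k)-f(k')}{k-k'}\,d\omega(k,k')
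\]
for polynomials, and by approximation for $C^1$ functions. This proves (\ref{qbound}).

As $x\to\pm\infty$ the off-diagonal entries vanish, so $f(J)_{nn}\to f(u_n^\pm)$. Sum (\ref{current}) over $0\le n\le b$ and integrate from $x$ to $+\infty$. Sum it also over $a\le n<0$ and integrate from $-\infty$ to $x$. The terms at infinity vanish by (\ref{order}), and $q_a,q_{b+1}\ge0$. Adding the two results and letting $[a,b]$ exhaust $I$, we find
\begin{equation}
\operatorname{tr}f(J)\le\int q_0\,dx .\label{trace}
\end{equation}

The left side does not depend on time. To estimate the right side as $t\to-\infty$, cut the line into $N$ intervals at the midpoints between the solitons. On the interval of a right hand soliton $\int\rho\,dx\to0$, since the change of $p$ across it tends to zero. By (\ref{qbound}) its contribution to (\ref{trace}) tends to zero. On the interval of a left hand soliton $\int w\,dx\to0$, since $w=(u-p/2)_x$. There we write $q_0=q_1-\partial_xf(J)_{00}$ and use $0\le f(J)_{00}\le1$. The contribution is at most $1+o(1)$.

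Hence $\operatorname{tr}f(J)\le N$. Letting $f$ increase to the indicator function of $(0,\infty)$, we see that the positive spectral subspace of $J$ has dimension at most $N$. The mirror map gives the same bound for the negative subspace. The kernel has dimension at most two, because $J\psi=0$ is a second order recursion. This proves Lemma 4.

\subsection{Collisions of $N$ solitons}

Let $J$ be finite, with sites $-n,\dots,m$. It has simple eigenvalues $k_1<\dots<k_{n+m+1}$. Let $c_i>0$ be the squared first components of the normalized eigenvectors. Any distinct $k_i$ and positive $c_i$ with unit sum belong to exactly one such matrix \cite{Moser}.

For finite $J$ the number $R_{ll}^2$ is a ratio of consecutive leading minors of $e^{xJ+tJ^2}$. The successive components of an eigenvector are polynomials in $k_i$ of increasing degree, times $\sqrt{c_i}$. By the Cauchy-Binet formula the minor of order $r$ is therefore a constant multiple of
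\begin{equation}
\tau_r=\sum_{|A|=r}\ \prod_{\substack{i,l\in A\\ i<l}}(k_i-k_l)^2\prod_{i\in A}c_ie^{k_ix+k_i^2t}.
\end{equation}
The relation between $R_{00}$ and $h$ holds at every site, and summing (\ref{X}) over the negative sites gives $\rho$. We obtain the known solutions \cite{SKMH,BK}
\begin{equation}
h=\ln\frac{\tau_{n+1}}{\tau_n},\qquad p=-2\,\partial_x\ln\tau_n ,\label{hankel}
\end{equation}
up to constants. Here $u\to k_{n+1}$ as $x\to-\infty$ and $u\to k_{m+1}$ as $x\to+\infty$. Vanishing boundary slopes thus require $m=n$ and $k_{n+1}=0$. The case $n=0$ is the flat interface, so $n\ge1$. The dominant terms at $x=\pm\infty$ give
\begin{equation}
M=2\sum_{k_i>0}\ln k_i-2\sum_{k_i<0}\ln|k_i| .\label{area}
\end{equation}

We find the asymptotics by the dominant term argument of Ref.~\cite{BK}. With $\zeta=-x/2t$ we have $k_ix+k_i^2t=t(k_i-\zeta)^2-t\zeta^2$. For $t\to-\infty$ the largest term of $\tau_r$ belongs to the $r$ eigenvalues closest to $\zeta$. This set changes at $\zeta=(k_i+k_{i+r})/2$, where $k_i$ is exchanged for $k_{i+r}$. Near such a value two terms dominate, and elsewhere one does. The exponents are $t$ times finitely many affine functions of $\zeta$, so the remaining terms are exponentially smaller in $|t|$, uniformly in $x$. Each exchange contributes one $\tanh$ profile to $\partial_x\ln\tau_r$.

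By (\ref{hankel}), the exchanges in $\tau_n$ are left hand solitons joining $k_i$ and $k_{i+n}$, for $1\le i\le n+1$. The exchanges in $\tau_{n+1}$ are right hand solitons joining $k_i$ and $k_{i+n+1}$, for $1\le i\le n$. The two kinds alternate. The orbit therefore has an incoming state with $N=2n+1$ solitons of strictly decreasing velocities, and its plateaus are
\begin{equation}
(s_0,\dots,s_N)=(0,\,k_1,\,k_{n+2},\,k_2,\,k_{n+3},\,\dots,\,k_n,\,k_{2n+1},\,0).\label{plateaus}
\end{equation}
Equating the two competing terms locates soliton $j$ at $v_jt+X_j$, with
\begin{equation}
\kappa_jX_j=\ln\frac{c(s_{j-1})}{c(s_j)}-2\sum_{k\in K_j}\ln\left|\frac{s_j-k}{s_{j-1}-k}\right| .\label{pos}
\end{equation}
Here $c(k_i)=c_i$, and $K_j$ is the set of eigenvalues strictly between $s_{j-1}$ and $s_j$.

On plateau $j$ the height is asymptotically $s_jx+s_j^2t+d_j$, and consecutive lines cross at the soliton centers. Thus $\kappa_jX_j=d_{j-1}-d_j$, and $-\sum_j\kappa_jX_j=d_N-d_0=M$. Together with (\ref{area}) and (\ref{plateaus}) this is the sum rule (\ref{rule}). An orbit determines its incoming state up to $o(1)$ changes of the centers, so the conditions in part (a) are necessary.

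Conversely, decreasing velocities mean $s_{j+1}>s_{j-1}$. Since $s_0=s_N=0$, this forces $N$ to be odd and
\[
s_1<s_3<\dots<s_{N-2}<0<s_2<s_4<\dots<s_{N-1}.
\]
The slopes then have the form (\ref{plateaus}) for exactly one spectrum. Equations (\ref{pos}) with $j<N$ determine the normalized weights $c_i$ uniquely, and the equation with $j=N$ is then equivalent to (\ref{rule}). This proves existence. By Theorem 1 and Lemma 4 there are no other candidates, which proves uniqueness.

For $t\to+\infty$ the largest term of $\tau_r$ belongs to the $r$ eigenvalues farthest from $\zeta$. The exchange of $k_i$ and $k_{i+n}$ now takes place in $\tau_{n+1}$, and that of $k_i$ and $k_{i+n+1}$ in $\tau_n$. The same solitons therefore reappear with the opposite handedness. Equation (\ref{pos}) holds for the outgoing positions with $K_j$ replaced by the eigenvalues outside the closed interval between $s_{j-1}$ and $s_j$. Subtraction gives (\ref{shift}) and completes the proof of Theorem 2.

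\medskip
The boundary condition matters. If the slope at $-\infty$ exceeds that at $+\infty$, a single left hand soliton can split into any number of solitons. This is the time reverse of the merging of Burgers shocks, and the incoming state then does not determine the future.

\subsection{Three soliton collisions}

For $N=3$ the plateaus are $(0,-a,b,0)$ with $a,b>0$, and (\ref{hankel}) is the solution of Ref.~\cite{JKM}. Theorem 2 shows that there is no other three soliton collision with vanishing boundary slopes. In the original units, with $\lambda>0$, the sum rule and the phase shifts are
\begin{equation}
M=\frac{4\nu}\lambda\ln\frac ba,\qquad
\delta_1=\frac{4\nu}{\lambda a}\ln\frac{a+b}b,\qquad
\delta_2=\frac{4\nu}{\lambda(a+b)}\ln\frac ba,\qquad
\delta_3=-\frac{4\nu}{\lambda b}\ln\frac{a+b}a .\label{three}
\end{equation}
The area $M$ is the height difference between the two ends of the interface. Unequal amplitudes can collide only if this difference has the value in (\ref{three}). In particular, $M=0$ allows only $a=b$, which is the case found in Ref.~\cite{FB}. Even then the moving solitons are advanced by $4\nu\ln2/\lambda a$. This is of the order of the soliton width, so the absence of a phase shift reported there holds in the limit $\nu\to0$.

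\subsection{Pair soliton collisions}

The pair profile of Ref.~\cite{FB}, with amplitude $\kappa$ and size $\ell$, is
\begin{equation}
U(\xi)=\frac\kappa2\left[\tanh\frac{|\kappa|(\xi+\ell/2)}2-\tanh\frac{|\kappa|(\xi-\ell/2)}2\right]
=\frac{\kappa\sinh\gamma}{\cosh\kappa\xi+\cosh\gamma},\qquad\gamma=\frac{|\kappa|\ell}2 .\label{pair}
\end{equation}
It carries a step of height $2\gamma$. Let us ask when $u=U(x-vt)$ is an exact solution. The first of Eqs.~(\ref{sys}) gives
\begin{equation}
2\rho=2\rho_\infty-vU-U'-U^2 .\label{pairrho}
\end{equation}
The second, evaluated at infinity, shows that $\rho_\infty$ is independent of time. It then integrates to $U'^2=U^2[(U+v)^2-4\rho_\infty]$. The profile (\ref{pair}) satisfies this equation exactly when
\begin{equation}
v=-\kappa\coth\gamma,\qquad \rho_\infty=\epsilon^2,\qquad\epsilon=\frac{|\kappa|}{2\sinh\gamma}.\label{eps}
\end{equation}
The long-lived pair thus becomes exact when an exponentially small uniform gradient is added to $p$. It is then Kaup's solitary wave \cite{Kaup}.

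\medskip\noindent\textbf{Theorem 3.} \emph{Let $U_i$ be finitely many pair profiles, and let $v_i$ be distinct velocities. A bounded orbit for which $u-\sum_iU_i(x-v_it-X_i)$ tends to zero uniformly as $t\to-\infty$ exists if and only if $v_i=-\kappa_i\coth\gamma_i$ and $|\kappa_i|/\sinh\gamma_i$ is the same for all $i$. The positions $X_i$ are arbitrary.}

\medskip
To prove necessity, follow pair $i$ toward $t=-\infty$. All derivatives are bounded, so every sequence of translates has a subsequence converging to a bounded orbit with $u=U_i(x-v_it)$. This limit must satisfy (\ref{pairrho}) and (\ref{eps}), with its own constant $\epsilon_i$. Consequently,
\[
\frac d{dt}h(v_it+X_i,t)=v_iu+u_x+u^2+2\rho\longrightarrow2\epsilon_i^2 .
\]
The heights at two pairs differ by the integral of $u$ over an interval of length $O(|t|)$, which is $o(|t|)$. All $\epsilon_i$ are therefore equal.

For sufficiency we use the multi-soliton solution of the Toda flows on a uniform background \cite{Hirota,Teschl}; see Refs.~\cite{Kaup,MY,NZ} for its Kaup-Broer form. Take $\epsilon>0$, distinct real $z_i$ with $|z_i|>1$, and $c_i>0$. Put $\kappa_i=\epsilon(z_i-1/z_i)$, $v_i=-\epsilon(z_i+1/z_i)$, and
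\begin{equation}
T_n=\sum_A\prod_{\substack{i,l\in A\\ i<l}}\Gamma_{il}\prod_{i\in A}c_iz_i^{2n}e^{\kappa_i(x-v_it)},\qquad
\Gamma_{il}=\left(\frac{z_i-z_l}{z_iz_l-1}\right)^2,
\end{equation}
where $A$ runs over all subsets of the pairs. Then $u=\partial_x\ln(T_1/T_0)$ and $\rho=\epsilon^2+\partial_x^2\ln T_0$ solve (\ref{sys}). They are bounded because all terms of $T_n$ are positive.

Choose $z_i=\operatorname{sgn}(\kappa_i)e^{\gamma_i}$. Along the path of pair $i$ every other exponential tends to zero or to infinity, and in the latter case its only effect on $u$ is to multiply $c_i$ by $\Gamma_{il}$. What remains is the profile $U_i$, whose position is set by $c_i$. Between the paths a single subset dominates both $T_0$ and $T_1$, so $u\to0$. This proves Theorem 3.

\medskip
The same argument for $t\to+\infty$ shows that in this solution the pairs emerge unchanged. When two pairs meet head on, the first is set back by
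\begin{equation}
\frac{\ln(1/\Gamma_{12})}{|\kappa_1|}=\frac2{|\kappa_1|}\ln\frac{\cosh\frac12(\gamma_1+\gamma_2)}{\cosh\frac12(\gamma_1-\gamma_2)}
=\ell_1-\frac2{|\kappa_1|}\ln\left(1+\left|\frac{\kappa_1}{\kappa_2}\right|\right)+o(1),
\end{equation}
where the last form holds for $\epsilon\to0$ at fixed amplitudes. The leading term is the shift observed in Ref.~\cite{FB}. In the same limit, and in the original units, the condition of Theorem 3 says that the two step heights differ by $(4\nu/|\lambda|)\ln|\kappa_1/\kappa_2|$. At low viscosity the amplitudes may thus be very different, but the steps must be almost equally high.

\section{Growth and nucleation}

\subsection{The height profile}

In the collisions of Theorem 2 the height is piecewise linear up to bounded corrections. Its corners lie at $x=v_jt$ and $h=-s_{j-1}s_jt$, for both signs of $t$. Neighboring nonzero slopes have opposite signs, so the profile is a valley for $t<0$ and a hill for $t>0$. The hill is the point reflection of the valley. For $N=3$ a dip fills in and a tip nucleates. For $N=2n+1$ a valley with $n$ minima turns into a hill with $n$ tips.

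\subsection{The action}

In our units $S=2\int\rho^2dx\,dt$, and the conserved energy is $E=2\int\rho(w+u^2)\,dx$. We evaluate $E$ on the incoming state. The total mass of $\rho$ is constant and equals the sum of the masses of the left hand solitons, so only these contribute. Each gives $-2\int u^2u_xdx$, and
\begin{equation}
E=\frac23\sum_{j=1}^{N-1}|s_j|^3 .
\end{equation}
Equations (\ref{sys}) imply $(u\rho)_t=(\rho u_x-u\rho_x+2u^2\rho+\rho^2)_x$. The fields (\ref{hankel}) decay exponentially in $x$, so we may multiply by $x$ and integrate by parts. This gives $\frac d{dt}\int xu\rho\,dx=\int\rho^2dx-E$. The action between any two times is therefore exactly
\begin{equation}
S=\frac43(t_2-t_1)\sum_{j=1}^{N-1}|s_j|^3+2\left[\int xu\rho\,dx\right]_{t_1}^{t_2}.
\end{equation}

Far from the collision a left hand soliton with jump $\kappa$ accumulates action at the rate $|\kappa|^3/3$, and a right hand soliton costs nothing. Since every soliton changes its handedness, the rate changes by $\frac13\sum_j\kappa_j^3$. Expanding the cubes and restoring the units, with $\lambda>0$, we find
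\begin{equation}
\dot S(+\infty)-\dot S(-\infty)=\frac{\nu\lambda}2\sum_{j=1}^{N-1}s_j^2\,(s_{j+1}-s_{j-1})>0 .
\end{equation}
The sign follows from the ordering of the velocities. For three solitons the increase is $\nu\lambda ab(a+b)/2$, which for $a=b$ agrees with Ref.~\cite{FB}. The extra cost of tip nucleation found there is thus common to all collisions of separated solitons with vanishing boundary slopes.

\section{Summary and conclusion}

We have classified the bounded solutions of the weak noise equations for the noisy Burgers equation. Apart from uniform states, they correspond one-to-one to bounded Jacobi matrices. The result applies equally to the ill posed Kaup-Broer system, in which $-2u$ is the fluid velocity and $2(\rho+w)$ the depth.

For vanishing boundary slopes the classification settles the scattering of separated solitons. Collisions of any odd number of solitons exist, are unique, and are transparent, and they produce neither solitons nor diffusive modes. What restricts asymmetric collisions is the sum rule (\ref{rule}) and, for pairs, the matching of step heights. Mirror symmetric configurations meet these conditions automatically. This may be why they were the only ones found numerically in Ref.~\cite{FB}.

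Several questions remain. Our theorems concern stationary points of the action, and we have not determined when a collision is the absolute minimum between its initial and final profiles. Configurations that violate the selection rules are excluded as asymptotic states of bounded orbits, but not as data on a finite time interval. For pair collisions we have characterized existence but have not proved uniqueness. Finally, Lemma 2 needs no growth condition, so it may be possible to treat unbounded orbits with the recent theory of the Toda lattice for unbounded data \cite{KXZ}.

\end{document}
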